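\documentclass[twocolumn,amssymb,amsmath,amsfonts,aps,pra]{revtex4}

\begin{document}

\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\mu c}}

\title{Dynamical Measure of Temperature on Singular Level Sets
for Systems with First Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a classical Hamiltonian system with any number of first integrals.
The general formulas that give its temperature, and the higher derivatives of
its entropy, as microcanonical averages have been derived for level sets on
which the gradients of the integrals are everywhere independent. We extend them
to singular level sets. Suppose that, at each singular point, the corank $c$ of
the Jacobian and the least rank $r$ of the constrained Hessians satisfy
$r-2c>2m$. Then the formulas up to order $m$ hold with absolutely convergent
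integrals, even if the singular points are degenerate or not isolated. The
threshold is optimal, and so is the power-law bound that we obtain for the tail
of the temperature observable. For analytic systems with $c=1$ we also construct
a bounded observable that gives the exact temperature of the singular level. For
the discrete nonlinear Schr\"odinger ring with at least six sites, the results
hold at every energy between the minimum and the maximum.
\end{abstract}
\maketitle

The temperature of an isolated system is defined by a derivative of the entropy,
and so it involves the comparison of neighbouring energy surfaces. A trajectory
explores only one of them. To measure the temperature along the dynamics, one
has to rewrite this derivative as an average over a single surface. The need is
strongest for small systems, where another ensemble cannot be substituted for
the microcanonical one, and for Hamiltonians without a standard kinetic term.

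Rugh solved this problem when the energy is the only conserved quantity
\cite{rugh}, and later allowed for further integrals \cite{rugh2}. Franzosi gave
the explicit temperature function, and a recursion for all the derivatives of
the entropy, for two first integrals \cite{F11} and then for any number of them
\cite{F12}. These formulas have been used to detect negative temperatures in
nonlinear lattices \cite{iubini}. They are derived for non-singular level sets,
and their denominators vanish where the gradients of the integrals become
dependent. By Sard's theorem almost every level is non-singular, but this does
not settle the matter. A nonlinear lattice may have exponentially many
stationary states, each lying on a singular level, and the theory of regular
levels gives no bound on the fluctuations of the observable as one of these is
approached. Moreover, symmetry often selects a singular value: an $N$-body
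system with zero angular momentum is on a singular level at all sufficiently
high energies.

\textit{In the present paper we prove the formulas of Refs.~\cite{F11,F12} on
singular level sets, under an optimal condition on the rank of the Hessians. We
bound the tails of the observables uniformly across the singular level. For
analytic systems with singularities of corank one, we show that the unbounded
observables can be replaced by smooth ones.}

The closest earlier results concern the regularity of the density of states. Its
singularities at nondegenerate critical points were found in
Refs.~\cite{kastner,stransky}. Constrained systems were treated, by means of
Lagrange multipliers and the restricted Hessian, in Ref.~\cite{novotny}.
Regularity can also be deduced from rank conditions by Fourier methods, as for
Birch's singular integral \cite{birch}, and continuity holds for algebraic maps
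whose fibres have rational singularities \cite{reiser}. Integration by parts
with the inverse Gram matrix is also the basic tool of Malliavin calculus
\cite{nualart}. Our question is whether the derivatives are convergent averages
\emph{on the singular level itself}, which is what a dynamical measure requires.
To our knowledge this has not been answered before.

Let $\Gamma\subset\R^n$ be an open phase space with canonical coordinates $x$.
Let $F=(F_1,\dots,F_k)$ be a $C^\infty$ map on $\Gamma$, where $F_1=H$ is the
Hamiltonian and $\{H,F_a\}=0$ for every $a$. The other brackets need not vanish.
We fix a value $v^*\in\R^k$ and assume that it has a compact neighbourhood whose
preimage under $F$ is compact. Everything below takes place in this preimage.

Let $J$ be the $k\times n$ Jacobian matrix of $F$, let $G=JJ^{T}$, and set
\begin{equation}
W=\sqrt{\det G}\,,\qquad \sigma=\min_{|\lambda|=1}|J^T\lambda|\, .
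\end{equation}
A point is singular when $\sigma=0$. We denote by $\M_v$ the manifold of the
non-singular points of $F^{-1}(v)$, and by $d\tau$ its Euclidean volume element.
For a smooth function $\psi$ we define
\begin{equation}
\Omega_\psi(v)=\int_{\M_v}\psi\,\frac{d\tau}{W}\, .
\label{Omega}
\end{equation}
Under our hypotheses the singular points will turn out to have zero volume. By
the coarea formula \cite{federer}, $\Omega_\psi$ is then the density
$\int dx\,\psi\,\delta(F-v)$. We write $\Omega$ for the case $\psi=1$. When
$\M_v$ is not empty, the entropy is $S=\ln\Omega$, the microcanonical measure is
$d\mu_v=d\tau/(W\Omega)$, and $1/T=\partial S/\partial E$ with $E=v_1$.

Away from the singular points, the columns $X_a$ of the matrix $X=J^TG^{-1}$
satisfy $X_a\cdot\nabla F_b=\delta_{ab}$. We put
\begin{equation}
A_a\psi=\nabla\cdot(\psi X_a)\, .
\end{equation}
For a sequence $\alpha=(a_1,\dots,a_j)$ of length $|\alpha|=j$, let
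$A^\alpha=A_{a_1}\cdots A_{a_j}$, let $\partial^\alpha$ be the corresponding
derivative with respect to $v$, and let $\Phi_\alpha=A^\alpha1$. The temperature
function is $\Phi=\nabla\cdot X_1$, in the form given by Rugh \cite{rugh2}.

The comparison of this form with that of Ref.~\cite{F11} was left open there.
The two coincide pointwise. Indeed, let $F=(H,V)$, let
$e^V=\nabla V/|\nabla V|$, and let $e$ be the unit vector along the component of
$\nabla H$ orthogonal to $e^V$. Then $W=|\nabla V|\,\nabla H\cdot e$ and
$X_1=|\nabla V|\,e/W$. Differentiating $e\cdot\nabla V=0$ along $e^V$ gives
$e\cdot\nabla|\nabla V|=-|\nabla V|\,e^V\cdot(e^V\cdot\nabla)e$. Therefore
\begin{equation}
\Phi=\frac{W}{\nabla H\cdot e}\left[\nabla\cdot\frac{e}{W}
-\frac{e^V\cdot(e^V\cdot\nabla)e}{W}\right],
\end{equation}
which is the function of Ref.~\cite{F11}.

Two integers describe a singular point $x$. The first is the corank
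$c(x)=k-\mathrm{rank}\,J(x)$. The second is
\begin{equation}
r(x)=\min_{\lambda}\ \mathrm{rank}
\left[\mathrm{Hess}_x(\lambda\cdot F)\big|_{\ker J(x)}\right],
\end{equation}
where $\lambda$ runs over the Lagrange multipliers of $x$, that is, over the
nonzero solutions of $J^T(x)\lambda=0$. The index of the level is
\begin{equation}
\kappa=\min_x\,[\,r(x)-2c(x)\,]\, ,
\label{kappa}
\end{equation}
where $x$ runs over the singular points of $F^{-1}(v^*)$. If there are none,
$\kappa$ may be taken as large as we please.

The index is easy to bound. Restriction to a subspace of codimension $k-c$
lowers the rank of a quadratic form by at most $2(k-c)$. Hence, if the
unrestricted Hessians of all these functions $\lambda\cdot F$ have rank at
least $R$,
\begin{equation}
\kappa\ge R-2k\, .
\label{easy}
\end{equation}

Our main result is the following.

\vskip 0.15cm
\noindent\textbf{(A)} \textit{Let $\kappa>0$. There are a neighbourhood $\U$ of
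$v^*$ and a constant $C$ such that, for all $v\in\U$ and $\epsilon>0$,}
\begin{equation}
\int_{\M_v\cap\{\sigma\le\epsilon\}}\frac{d\tau}{W}\le C\epsilon^{\kappa}\, .
\label{mass}
\end{equation}
\textit{If $2m<\kappa$, then $\Omega_\psi\in C^m(\U)$ for every smooth $\psi$.
For $|\alpha|\le m$ and every $v\in\U$, singular or not,}
\begin{equation}
\partial^\alpha\Omega_\psi(v)=\int_{\M_v}A^\alpha\psi\,\frac{d\tau}{W}\, ,
\label{main}
\end{equation}
\textit{and the integral converges absolutely. Finally, for every $|\alpha|\ge1$,
every $t>0$ and every $v\in\U$ with $\Omega(v)>0$,}
\begin{equation}
\mu_v\left(|\Phi_\alpha|>t\right)\le
\frac{C_\alpha}{\Omega(v)}\;t^{-\kappa/(2|\alpha|)}\, .
\label{tail}
\end{equation}

The Hamiltonian flow preserves $F$ and the Liouville volume. It therefore
preserves the rank of $J$, the manifold $\M_v$ and the measure $\mu_v$. If
$\kappa>2$, then $\Phi$ is integrable, and Birkhoff's theorem applies to it.
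Thus, when the flow is ergodic for $\mu_v$, for $\mu_v$-almost every initial
condition
\begin{equation}
\frac1{T(v)}=\av{\Phi}=\lim_{t\to\infty}\frac1t\int_0^t dt'\,\Phi(x(t'))\, .
\label{T}
\end{equation}
The first equality does not require ergodicity. If $\kappa>4$, the variance of
$\Phi$ stays bounded near any level with $\Omega(v^*)>0$, and the specific heat
follows from $\partial_E^2S=\av{\Phi_{(1,1)}}-\av{\Phi}^2$.

\vskip 0.25cm
{\em Measure of the nearly singular region.} \\ \noindent
We first prove Eq.~(\ref{mass}). From now on $C$ denotes constants independent
of $v$ and $\epsilon$. By compactness it is enough to work near one point $x_0$
of $F^{-1}(v^*)$. Indeed, finitely many such neighbourhoods cover $F^{-1}(\U)$
if $\U$ is small. Near a non-singular point, $\sigma$ is bounded below and the
measure of the levels is bounded above, so there is nothing to prove.

Let $x_0$ be singular, with $c=c(x_0)$ and $r=r(x_0)$. After a constant linear
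change of the integrals, the first $k-c$ have independent gradients at $x_0$,
and the last $c$ have zero gradient there. We use the former as coordinates, so
that
\begin{equation}
F-v^*=(y,f(y,z))\, ,\qquad y\in\R^{k-c},\quad z\in\R^p ,
\label{chart}
\end{equation}
where $p=n-k+c$ and $x_0$ is the origin. For every unit vector
$\lambda\in\R^c$, the $z$-Hessian of $\lambda\cdot f$ at the origin has rank at
least $r$.

Let $\sigma_0$ be the smallest of the $c$ singular values of $\partial_zf$, and
let $W_0$ be their product. The Jacobian of (\ref{chart}) becomes block
diagonal, with blocks $1$ and $\partial_zf$, after a row operation that is
bounded and has bounded inverse. Hence $\sigma$ and $\sigma_0$ are comparable.
Since $d\tau/W$ is the disintegration of the volume along $F$, it equals a
smooth positive factor times $d\tau_0/W_0$. Here $d\tau_0$ is the volume element
of the level sets of $f(y,\cdot)$ in $\R^p$. We may therefore fix a small $y$
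and study $f(y,\cdot)$. All the estimates will be uniform in $y$.

The first step is to find a ball $B=\{|z|<2\rho\}$ such that, for all unit
vectors $\lambda$,
\begin{equation}
\mathrm{vol}\{z\in B:\ |\nabla_z(\lambda\cdot f)|\le\epsilon\}\le C\epsilon^r .
\label{sub}
\end{equation}
Given $\lambda_0$, rotate the coordinates so that $z=(z',z'')$ with
$z'\in\R^r$, and so that the $z'z'$ block of the Hessian of $\lambda_0\cdot f$
at the origin is invertible. Let $a>0$ be the least singular value of this
block. For $(\lambda,y,z)$ near $(\lambda_0,0,0)$ the block changes by at most
$a/2$. Thus $z'\mapsto\nabla_{z'}(\lambda\cdot f)$ multiplies distances by at
least $a/2$. Each slice $z''=\mathrm{const}$ of the set in (\ref{sub}) then has
diameter at most $4\epsilon/a$. Fubini's theorem and a finite covering of the
unit sphere give (\ref{sub}).

By taking $\lambda$ in an $\epsilon$-net of the sphere, we see that
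$\{\sigma_0=0\}$ has volume at most $C\epsilon^{r-c+1}$ for every small
$\epsilon$. Since $r>2c$, this volume is zero, as announced.

The second step is an average over the multipliers. At a point where the
singular values are $0<\sigma_0=s_1\le\dots\le s_c$, write $\lambda$ in the
basis of the left singular vectors of $\partial_zf$. Every unit vector with
$|\lambda_j|\le s_1/(\sqrt c\,s_j)$ for all $j\ge2$ satisfies
$|\nabla_z(\lambda\cdot f)|\le2\sigma_0$. Projecting along the first axis, we
see that these vectors have spherical measure at least
\[
\prod_{j=2}^c\frac{2s_1}{\sqrt c\,s_j}
=\left(\frac{2}{\sqrt c}\right)^{c-1}\frac{\sigma_0^c}{W_0}\, .
\]
For $c=1$ the spherical measure is the counting measure. Integrating (\ref{sub})
over $\lambda$ and exchanging the integrals, we obtain
\begin{equation}
\int_{B\cap\{0<\sigma_0\le\epsilon\}}\frac{\sigma_0^c}{W_0}\,dz
\le C\epsilon^r .
\label{avg}
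\end{equation}

The third step passes from volumes to a single level. Let $K$ be a Lipschitz
constant of $\partial_zf$ on $B$. Fix $\delta>0$ with $K\delta\le1/2$ and
$\delta\sup_B\sigma_0\le\rho$. In the shell
$Y_\epsilon=\{|z|\le\rho,\ \epsilon\le\sigma_0\le2\epsilon\}$, choose a maximal
set of points $z_i$ at mutual distances at least $\delta\epsilon$. The balls
$B_i\subset B$ of centre $z_i$ and radius $\delta\epsilon$ cover $Y_\epsilon$.
The concentric balls $B_i'$ of half that radius are disjoint.

On $B_i$ the matrix $\partial_zf$ differs from its value at $z_i$ by at most
$\epsilon/2$. Hence each singular value changes by at most a factor of two, and
$\epsilon/2\le\sigma_0\le3\epsilon$. If $z,\tilde z\in B_i$ lie on the same
level, then
\[
|\partial_zf(z_i)(z-\tilde z)|\le\frac{\epsilon}{2}\,|z-\tilde z|\, .
\]
The component of $z-\tilde z$ orthogonal to $\ker\partial_zf(z_i)$ therefore has
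length at most $|z-\tilde z|/2$. So, inside $B_i$, each level is the graph of a
$1$-Lipschitz function over a subset of this kernel. Its volume is at most
$C\epsilon^{p-c}$, and its measure $d\tau_0/W_0$ is at most
\[
\frac{C\epsilon^{p-c}}{W_0(z_i)}\le
C\epsilon^{-2c}\int_{B_i'}\frac{\sigma_0^c}{W_0}\,dz\, .
\]
Summing over $i$ and using (\ref{avg}), we find that the part of any level
contained in $Y_\epsilon$ has measure at most $C\epsilon^{r-2c}$. Since
$r-2c\ge\kappa>0$ and $\sigma_0$ is bounded, the sum over dyadic shells gives
Eq.~(\ref{mass}). The same summation shows that, for $0\le2j<\kappa$,
\begin{equation}
\int_{\M_v\cap\{\sigma\le\epsilon\}}\sigma^{-2j}\,\frac{d\tau}{W}
\le C\epsilon^{\kappa-2j} .
\label{mom}
\end{equation}

\vskip 0.25cm
{\em Proof of the derivation formula.} \\ \noindent
Let $\Pi=1-XJ$ be the orthogonal projector on $\ker J$. We have
$\|X\|=1/\sigma$ and $G^{-1}=X^TX$. For any phase-space derivative $\partial$,
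\begin{align*}
\partial X&=-X(\partial J)X+\Pi(\partial J)^TX^TX\, ,\\
\partial\Pi&=-X(\partial J)\Pi-\Pi(\partial J)^TX^T .
\end{align*}
By induction, a derivative of order $j$ of $X$ is a sum of products, each with
at most $j+1$ factors $X$ or $X^T$ and with all the other factors bounded. It is
thus $O(\sigma^{-1-j})$. Suppose that the derivatives of order $j$ of a function
are $O(\sigma^{-l-j})$ for all $j\ge0$. Then its image under $A_a$ has the same
property, with $l+2$ in place of $l$. In particular
\begin{equation}
|A^\alpha\psi|\le C\sigma^{-2|\alpha|} .
\label{point}
\end{equation}
Together with (\ref{mass}) this proves Eq.~(\ref{tail}). Together with
(\ref{mom}) it proves the absolute convergence in Eq.~(\ref{main}).

Next we cut off the singular points. The function
$\varrho=\mathrm{tr}\,X^TX$ lies between $\sigma^{-2}$ and $k\sigma^{-2}$, and
its derivatives of order $j$ are $O(\sigma^{-2-j})$. Let $\chi$ be smooth, equal
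to $1$ on $[0,k]$ and to $0$ on $[2k,\infty)$, and put
$\psi_\epsilon=\psi\,\chi(\epsilon^2\varrho)$. This function equals $\psi$ for
$\sigma\ge\epsilon$ and vanishes for $\sigma\le\epsilon/\sqrt{2k}$. Its
derivatives of order $j$ are $O(\sigma^{-j})$ uniformly in $\epsilon$. Hence
(\ref{point}) holds for $\psi_\epsilon$, with $C$ independent of $\epsilon$.

If a smooth function $\varphi$ vanishes near the singular points, then
$\Omega_\varphi$ is smooth by the implicit function theorem. For every test
function $h$ on $\U$,
\[
\int dx\,h(F)\,\nabla\cdot(\varphi X_a)=-\int dx\,(\partial_ah)(F)\,\varphi\, ,
\]
which means that $\partial_a\Omega_\varphi=\Omega_{A_a\varphi}$. Iterating, we
get $\partial^\alpha\Omega_{\psi_\epsilon}=\Omega_{A^\alpha\psi_\epsilon}$. By
(\ref{mom}) and (\ref{point}), for $|\alpha|\le m$,
\[
\sup_{v\in\U}\left|\partial^\alpha\Omega_{\psi_\epsilon}(v)
-\int_{\M_v}A^\alpha\psi\,\frac{d\tau}{W}\right|
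\le C\epsilon^{\kappa-2|\alpha|} .
\]
As $\epsilon\to0$, the functions $\Omega_{\psi_\epsilon}$ and all their
derivatives up to order $m$ converge uniformly. The limit $\Omega_\psi$ is
therefore of class $C^m$ and satisfies Eq.~(\ref{main}). This completes the
proof of (A).

\vskip 0.25cm
{\em A bounded observable.} \\ \noindent
For $2<\kappa\le4$ the variance of $\Phi$ may be infinite. One might look for a
better vector field than $X_1$. However, every field $\tilde X$ with
$\tilde X\cdot\nabla F_b=\delta_{1b}$ obeys
$|\tilde X|\ge|\lambda_1|/|J^T\lambda|$, so it diverges at any singular point
that has a multiplier with $\lambda_1\neq0$. Operators of higher order avoid
this obstruction.

\vskip 0.15cm
\noindent\textbf{(B)} \textit{Let $F$ be real analytic, let all the singular
points of $F^{-1}(v^*)$ have corank one, and let $2|\alpha|<\kappa$. There is a
linear differential operator $P_\alpha$, with coefficients smooth on all of
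$\Gamma$, such that for every smooth $\psi$}
\begin{equation}
\partial^\alpha\Omega_\psi(v^*)=\int_{\M_{v^*}}P_\alpha\psi\,\frac{d\tau}{W}\, .
\label{smooth}
\end{equation}
\textit{In particular, if $\kappa>2$ and $\Omega(v^*)>0$, Eq.~(\ref{T}) holds at
$v^*$ with $\Phi$ replaced by the smooth function $\Theta=P_{(1)}1$, which is
bounded on the level.}
\vskip 0.15cm

The operator is built from the local form of $F$, without any knowledge of
$\Omega$. We use the following theorem of Bernstein, Bj\"ork and Kashiwara
\cite{bjork,kashiwara}. Let $g\not\equiv0$ be an analytic germ with $g(0)=0$.
Then there are a monic polynomial $b(s)$, whose roots are negative rational
numbers, and a differential operator $\mathcal B(s)$, with analytic coefficients
and polynomial in $s$, such that
\begin{equation}
\mathcal B(s)\,g^{s+1}=b(s)\,g^s .
\label{BS}
\end{equation}
For real $g$ we can take $\mathcal B$ real. The use of Eq.~(\ref{BS}) to soften
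singular integrands is known from the study of Feynman integrals \cite{tkachov}.
The shift of the roots of $b$ when squares are added to $g$, which underlies
Eq.~(\ref{key}) below, is also classical \cite{yano}.

By a partition of unity it suffices to prove (\ref{smooth}) for $\psi$ supported
near one point of the level. At a non-singular point we take
$P_\alpha=A^\alpha$. At a singular point we use the chart (\ref{chart}), which
is now analytic with $f$ scalar, and we absorb its Jacobian into $\psi$. Write
$v-v^*=(\eta,w)$. An integration by parts in $y$ gives
\[
\partial_{\eta_i}\Omega_\psi=\Omega_{\partial\psi/\partial y_i}
-\partial_w\Omega_{\psi\,\partial f/\partial y_i}
\]
in the sense of distributions. By (A) all these densities are of class
$C^{|\alpha|}$. Iteration therefore writes $\partial^\alpha\Omega_\psi(v^*)$ as
a sum of terms $Z_\varphi^{(j)}(0)$ with $j\le|\alpha|$. Here
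\[
Z_\varphi(w)=\int dz\,\varphi(z)\,\delta(f(0,z)-w)\, ,
\]
and each $\varphi$ is the restriction to $y=0$ of a differential expression in
$\psi$. For $\varphi$ of small support, $Z_\varphi$ is compactly supported and
of class $C^{|\alpha|}$. It remains to lower $j$ to zero.

By the Morse lemma with parameters \cite{AGV}, there are analytic coordinates
$z=(\xi,\zeta)$ in which
\[
f(0,z)=Q(\xi)+g(\zeta)\, ,\qquad Q=\sum_{i=1}^r\varepsilon_i\xi_i^2\, ,
\]
with $\varepsilon_i=\pm1$ and $g(0)=0$. Let $t$ be a real variable and let
$\theta=t\,\partial_t$. Multiply Eq.~(\ref{BS}) by $(it)^{s+1}/s!$ and sum over
$s=0,1,2,\dots$ The result is
\begin{equation}
it\,b(\theta)\,e^{itg}=\theta\,\mathcal B(\theta-1)\,e^{itg} .
\label{expg}
\end{equation}
If $g\equiv0$, or if there are no variables $\zeta$, Eq.~(\ref{expg}) holds with
$b(s)=s$ and $\mathcal B=0$. In every case $b(s)\ne0$ for $s>0$.

Put $\mathcal E=e^{it(Q+g)}$, $D=\frac12\,\xi\cdot\nabla_\xi$ and
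$\Box=\frac14\sum_i\varepsilon_i\partial^2_{\xi_i}$. The derivation $\theta-D$
annihilates $e^{itQ}$. From this fact and Eq.~(\ref{expg}) we get the first of
the following identities, and a direct differentiation gives the second:
\begin{align*}
it\,b(\theta-D)\,\mathcal E&=(\theta-D)\,\mathcal B(\theta-D-1)\,\mathcal E\, ,\\
it\,(D+r/2)\,\mathcal E&=\Box\,\mathcal E\, .
\end{align*}
Since $\theta$ and $D$ commute, there is a polynomial $\mathcal R$ with
\[
b(\theta+r/2)=b(\theta-D)+\mathcal R(\theta,D)(D+r/2)\, .
\]
Using $t\,\theta=(\theta-1)\,t$, we obtain
\begin{multline}
it\,b(\theta+r/2)\,\mathcal E=\big[(\theta-D)\,\mathcal B(\theta-D-1)\\
+\mathcal R(\theta-1,D)\,\Box\big]\mathcal E
=:\sum_l\theta^lK_l\,\mathcal E\, .
\label{key}
\end{multline}
The sum is finite. The $K_l$ are differential operators in $z$, with analytic
coefficients independent of $t$.

The integral $\hat Z_\varphi(t)=\int dz\,\varphi\,\mathcal E$ is the Fourier
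transform of $Z_\varphi$. Denoting transposition by a dagger, we thus have
\[
it\,b(\theta+r/2)\,\hat Z_\varphi=\sum_l\theta^l\hat Z_{K_l^\dagger\varphi}\, .
\]
Let $1\le j\le|\alpha|$, and let $h$ be a test function with $h(0)=1$. We
multiply this identity by $t^{j-1}h(\epsilon t)$ and integrate over $t$. The
transpose of $\theta$ is $-\theta-1$. It sends $t^jh(\epsilon t)$ to
$t^j\tilde h(\epsilon t)$, where $\tilde h=(-\theta-1-j)h$ is again a test
function and $\tilde h(0)=-(1+j)h(0)$. Moreover, for any test function $h$ and
any compactly supported $Z$ of class $C^j$,
\[
\lim_{\epsilon\to0}\int dt\,t^jh(\epsilon t)\hat Z(t)=2\pi i^jh(0)Z^{(j)}(0)\, .
\]
In the limit we find
\begin{equation}
-\,b\!\left(\frac r2-1-j\right)Z_\varphi^{(j)}(0)
=\sum_l(-j)^lZ^{(j-1)}_{K_l^\dagger\varphi}(0)\, .
\label{rec}
\end{equation}
Since $2j<\kappa\le r-2$, the argument of $b$ is positive, and we can divide by
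this factor. After $j$ steps no derivative is left, and (B) is proved.

In the simplest case, $g\equiv0$ and $r>4$, the first step reads
\begin{equation}
Z_\varphi'(0)=-\frac{2}{r-4}\,Z_{\Box\varphi}(0)\, ,
\label{quad}
\end{equation}
in agreement with the classical calculus of $\delta(Q)$ \cite{GS}.

\vskip 0.25cm
{\em Simple geometric applications.} \\ \noindent
\textit{i)}\quad We first show that the condition $2m<\kappa$ cannot be relaxed,
even for two first integrals. Consider $M$ oscillators with actions
$I_j=(q_j^2+p_j^2)/2$ and distinct frequencies. Let $H=\sum_j\omega_jI_j$ and
$V=\sum_jI_j=1$. The singular points are the states with only one oscillator
excited. They have $E=\omega_j$, $c=1$ and $r=2M-2$, so that $\kappa=2M-4$. The
actions are uniformly distributed on a simplex, and hence \cite{CS}
\begin{equation}
\Omega(E)\propto\sum_j
\frac{(E-\omega_j)_+^{M-2}}{\prod_{i\ne j}(\omega_i-\omega_j)}\, .
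\label{spline}
\end{equation}
The derivative of order $M-2=\kappa/2$ jumps at each $\omega_j$. Thus (A) and
(B) fail at $\kappa=2m$, for every $m\ge1$.

The temperature function can also be computed. Let $\nu_j=\omega_j-H/V$ and
$a_l=\sum_j\nu_j^lI_j$. The field $X_1$ moves the actions with velocities
$\nu_jI_j/a_2$. Since $a_1=0$ and $H/V$ is homogeneous of degree zero, its
divergence is
\begin{equation}
\Phi=\frac{\sum_j\nu_j}{a_2}-\frac{a_3}{a_2^2}\, .
\label{Phiosc}
\end{equation}
For $\omega=(-1,0,1)$ and $E=0$, where $\kappa=2$, this function vanishes
identically on the level. Yet $\Omega\propto1-|E|$, and the temperature does not
exist there. So the convergence of the time average of $\Phi$ is not enough to
justify Eq.~(\ref{T}).

\vskip 0.25cm
\noindent
\textit{ii)}\quad Let now $\omega=(-1,0,1,2)$ and $E=0$, so that $\kappa=4$.
Equation~(\ref{spline}) gives $1/T=2$. On the level $I_1=I_3+2I_4$, and we can
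set $2I_3=\rho(1-\gamma)$ and $3I_4=\rho\gamma$, with $\rho,\gamma\in[0,1]$. The
microcanonical measure of the actions is $2\rho\,d\rho\,d\gamma$, and
Eq.~(\ref{Phiosc}) becomes $\Phi=2/[\rho(1+\gamma)^2]$. Hence
\[
\av{\Phi}=2\, ,\qquad \mu_v(\Phi>t)=\frac{7}{6t^2}\quad(t\ge2)\, .
\]
The mean agrees with Eq.~(\ref{T}). The exponent in Eq.~(\ref{tail}) is
attained, and the variance is infinite.

A bounded observable is suggested by the variables $y_j=I_j/I_2$, $j\ne2$, in
which the level is the cone $\sum_j\omega_jy_j=0$. There $\Omega(0)$ and
$\Omega'(0)$ take the form $Z_{\varphi_1}(0)$ and $Z'_{\varphi_2}(0)$, with
$\varphi_l=(1+\sum_jy_j)^{l-4}$. Moreover $r=6$ and
$\Box=\sum_j\omega_j^{-1}\partial_{y_j}y_j\partial_{y_j}$. Equation~(\ref{quad})
leads to
\[
\Theta=-\frac{\Box\varphi_2}{\varphi_1}
=2\sum_{j\ne2}\frac{1-3I_j}{\omega_j}=1+3\rho\gamma\, .
\]
Since this chart is unbounded, we check the result directly. The function
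$\Theta$ lies between $1$ and $4$, its mean is $2$ as required, and its variance
is $1/2$.

\vskip 0.25cm
\noindent
\textit{iii)}\quad The term $2c$ in Eq.~(\ref{kappa}) is needed for every
corank. Let $\gamma_1,\dots,\gamma_c$ be traceless anticommuting Hermitian
matrices of size $l>c$, with $\gamma_a^2=1$ and
$\gamma_1=\mathrm{diag}(\varepsilon_j)$. For
$(z,z_0)\in\mathbb C^l\times\mathbb C$ we take
\[
F_a=z^\dagger\gamma_az\quad(a\le c)\, ,\qquad F_{c+1}=|z|^2+|z_0|^2 .
\]
If $(\mathrm{Re}\,z_j,\varepsilon_j\mathrm{Im}\,z_j)$ are canonical pairs,
$H=F_1$ generates the common phase rotation of $z$. It thus conserves all the
$F_a$.

Let $v^*=(0,\dots,0,1)$. The matrix $\lambda\cdot\gamma$ has eigenvalues
$\pm|\lambda|$ with equal multiplicities, and none of its eigenvectors lies on
this level. The singular points are therefore those with $z=0$. They have corank
$c$ and $r=2l$, so $\kappa=2(l-c)$.

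The Gaussian integral of $\exp(-tF_{c+1}+i\sum_{a\le c}\lambda_aF_a)$ is
proportional to $t^{-1}(t^2+|\lambda|^2)^{-l/2}$. Inversion by Riesz's formula
for the light cone \cite{riesz} gives
\[
\Omega(E,0,\dots,0,1)\propto\int_{|E|}^1d\rho\,(\rho^2-E^2)^{(l-c-1)/2} .
\]
The non-smooth part of this function is a nonzero multiple of $|E|^{l-c}$ when
$l-c$ is odd, and of $E^{l-c}\ln|E|$ when $l-c$ is even. Again the derivative of
order $\kappa/2$ does not exist at $E=0$.

\vskip 0.25cm
{\em Dynamical systems.} \\ \noindent
\textit{i)}\quad Consider the discrete nonlinear Schr\"odinger ring studied in
Ref.~\cite{F11},
\begin{equation}
H=\frac\nu8\sum_{j=1}^M(q_j^2+p_j^2)^2-\sum_{j=1}^M(q_jq_{j+1}+p_jp_{j+1})\, ,
\end{equation}
with $V=\sum_j(q_j^2+p_j^2)/2=u>0$. Since $\nabla V\ne0$, every singular point
has $c=1$. These points are the stationary states, $\nabla(H-\chi V)=0$ for some
real $\chi$. Near the uncoupled limit there is one for each nonzero pattern of
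values $0,\pm$ on the sites \cite{MA}. We do not need to know them.

A null vector $(\zeta_j)$, $\zeta_j\in\R^2$, of the Hessian of $H-\chi V$
satisfies $\zeta_{j+1}=B_j\zeta_j-\zeta_{j-1}$ with certain $2\times2$ matrices
$B_j$. It is determined by $\zeta_1$ and $\zeta_2$. The kernel thus has
dimension at most four, and Eq.~(\ref{easy}) gives
\begin{equation}
\kappa\ge2M-8
\end{equation}
for all $\nu$, $u$ and $E$, including the bifurcation points.

For $M\ge5$ the stationary states lie locally in submanifolds of the sphere
$V=u$ of codimension $r\ge2$, so they cannot disconnect it. A level whose energy
is strictly between the extreme values of $H$ does disconnect it. Such a level
therefore contains non-singular points, and $\Omega>0$.

\textit{Hence, for $M\ge6$, any $\nu$, any $u>0$ and every energy strictly
between the minimum and the maximum, the entropy is of class $C^{M-5}$ and
$1/T=\av{\Phi}$. All the derivatives up to order $M-5$ are given by
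Eq.~(\ref{main}), and also by averages of smooth functions as in
Eq.~(\ref{smooth}). For $M\ge7$ the variance of $\Phi$ is finite.}

The order $M-5$ can be improved, uniformly in $\nu$, by at most one unit.
Indeed, for $\nu=0$ the frequencies $-2\cos(2\pi j/M)$ include double ones. At a
double knot the spline (\ref{spline}) has a jump in its derivative of order
$M-3$ \cite{CS}.

\vskip 0.25cm
\noindent
\textit{ii)}\quad Consider $N$ particles in $\R^3$, with the centre of mass
removed. In Jacobi coordinates,
$H=\sum_{i=1}^{N-1}|\mathbf p_i|^2/2m_i+U(\mathbf q)$. We take $U$ smooth,
rotation invariant and confining, and $F=(H,\mathbf L)$, where $\mathbf L$ is
the angular momentum. A state whose vectors $\mathbf q_i$ and $\mathbf p_i$ all
lie on one axis is singular and has $\mathbf L=0$. So the level $\mathbf L=0$ is
singular at \emph{every} energy above the collinear minimum of $U$.

If $\lambda_1\ne0$, the Hessian of $\lambda_1H+\mathbf a\cdot\mathbf L$ has an
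invertible momentum block, of size $3(N-1)$. If $\lambda_1=0$ and
$\mathbf a\neq0$, it has rank $4(N-1)$. Thus $\kappa\ge3N-11$, and (A) gives the
temperature on every level with $\Omega>0$ as soon as $N\ge5$.

More can be said when $\mathbf L=0$ and $E$ is not a critical value of $U$. A
multiplier with $\lambda_1=1$ would require
$\mathbf p_i=-m_i\,\mathbf a\times\mathbf q_i$, and so
$\mathbf a\cdot\mathbf L=-\sum_i|\mathbf p_i|^2/m_i$. This forces $\mathbf p=0$
and then $\nabla U=0$, which is excluded. The state $\mathbf q=\mathbf p=0$ is
excluded too, because $\nabla U(0)=0$ by symmetry. Hence $c=1$ and
$\kappa\ge4N-12$. The temperature formula then holds for $N\ge4$, and so does
(B) if $U$ is analytic. For these Hamiltonians the temperature alone can also be
obtained by integrating out the momenta \cite{laliena}. Our formulas cover the
derivatives with respect to $\mathbf L$ as well.

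In conclusion, the dynamical measure of temperature does not require a
non-singular level set. The formulas of order $m$ hold for any number of first
integrals whenever $\kappa>2m$, and no weaker condition on $\kappa$ suffices.
For analytic systems of corank one, the same condition allows the measure to be
made with a smooth observable adapted to the level. We have not proved this last
statement for higher corank. As in the non-singular case, the passage from
microcanonical averages to time averages rests on the hypothesis of ergodicity.

\begin{thebibliography}{99}
\bibitem{rugh} H.~H. Rugh, Phys. Rev. Lett. \textbf{78}, 772 (1997).
\bibitem{rugh2} H.~H. Rugh, Phys. Rev. E \textbf{64}, 055101(R) (2001).
\bibitem{F11} R. Franzosi, J. Stat. Phys. \textbf{143}, 824 (2011);
arXiv:1004.5480.
\bibitem{F12} R. Franzosi, Phys. Rev. E \textbf{85}, 050101(R) (2012);
arXiv:1204.6144.
\bibitem{iubini} S. Iubini, R. Franzosi, R. Livi, G.-L. Oppo, and A. Politi,
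New J. Phys. \textbf{15}, 023032 (2013).
\bibitem{kastner} M. Kastner, S. Schreiber, and O. Schnetz, Phys. Rev. Lett.
\textbf{99}, 050601 (2007).
\bibitem{stransky} P. Str\'ansk\'y and P. Cejnar, \textit{Classification of
excited-state quantum phase transitions for arbitrary number of degrees of
freedom}, arXiv:1606.06631.
\bibitem{novotny} J. Novotn\'y, P. Str\'ansk\'y, and P. Cejnar,
\textit{Excited-state quantum phase transitions in constrained systems},
arXiv:2412.04240.
\bibitem{birch} B.~J. Birch, Proc. R. Soc. London A \textbf{265}, 245 (1962).
\bibitem{reiser} A. Reiser, \textit{Pushforwards of measures on real varieties
under maps with rational singularities}, arXiv:1807.00079.
\bibitem{nualart} D. Nualart, \textit{The Malliavin Calculus and Related
Topics}, 2nd ed. (Springer, Berlin, 2006).
\bibitem{federer} H. Federer, \textit{Geometric Measure Theory} (Springer,
Berlin, 1969).
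\bibitem{bjork} J.-E. Bj\"ork, \textit{Rings of Differential Operators}
(North-Holland, Amsterdam, 1979).
\bibitem{kashiwara} M. Kashiwara, Invent. Math. \textbf{38}, 33 (1976).
\bibitem{tkachov} F.~V. Tkachov, Nucl. Instrum. Methods A \textbf{389}, 309
(1997).
\bibitem{yano} T. Yano, Publ. RIMS Kyoto Univ. \textbf{14}, 111 (1978).
\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko,
\textit{Singularities of Differentiable Maps}, Vol.~I (Birkh\"auser, Boston,
1985).
\bibitem{GS} I.~M. Gel'fand and G.~E. Shilov, \textit{Generalized Functions},
Vol.~1 (Academic Press, New York, 1964).
\bibitem{CS} H.~B. Curry and I.~J. Schoenberg, J. Analyse Math. \textbf{17}, 71
(1966).
\bibitem{riesz} M. Riesz, Acta Math. \textbf{81}, 1 (1949).
\bibitem{MA} R.~S. MacKay and S. Aubry, Nonlinearity \textbf{7}, 1623 (1994).
\bibitem{laliena} V. Laliena, Phys. Rev. E \textbf{59}, 4786 (1999).
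\end{thebibliography}

\end{document}
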